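# FLUX BOUNDARY CONDITIONS FOR GROWTH AND SEDIMENTATION IN CONCENTRATED SUSPENSIONS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Particles that settle onto a sediment or attach to a growing aggregate cross a thin surface layer, where forces are strong and the concentration is high. Transport calculations usually replace this layer by a boundary condition. Privman and Park,<sup>1</sup> following Mozyrsky and Privman,<sup>2</sup> proposed that it is enough to fix the surface concentration, $c(0)=\beta$, and argued that this remains so when the suspension is not dilute. Their argument assumes that the layer is in equilibrium and gives no error estimate. Here we remove that assumption. We find a condition valid for every potential in the layer, bound its error, and determine all the forms it can take in the thin-layer limit.

Let the layer occupy $-\ell<x<0$ and the suspension $0<x<L$, with an impermeable wall at $x=L$. The number concentration $c$ and the flux $j$, counted positive *toward* the aggregate, obey the equation of Ref. 1:

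$$c_t=j_x,\qquad j=D(c)\,c_x+\frac{kTc}{f(c)}\,V'(x),\qquad D(c)=\frac{\Pi'(c)}{f(c)}\tag{1}$$

Subscripts $x,t$ denote derivatives. The osmotic pressure $\Pi$ and friction coefficient $f$ are smooth below the close-packing concentration $c_*$, with $\Pi'>0$ and $f>0$. The dimensionless potential $V$ is smooth, with $V(0)=0$. Inside the layer it may have any number of wells and barriers, of any size. At $x=-\ell$, where $V=-W$, the aggregate maintains the concentration $c_W$.

The chemical potential and the equilibrium surface concentration $\beta$ are defined by

$$\mu(c)=\int_\beta^c\frac{\Pi'(c')}{kTc'}\,dc',\qquad \mu(c_W)=W\tag{2}$$

In the dilute limit, $\beta=c_We^{-W}$. We assume that $\mu$ maps $(0,c_*)$ onto the real line, and denote its inverse by $C(u)$. We also define the resistivity $\rho(u)=f(c)/kTc$, evaluated at $c=C(u)$. In terms of $h=\mu(c)+V$, the problem reads

$$c=C(h-V),\qquad c_t=j_x,\qquad h_x=j\,\rho(h-V),\qquad h(-\ell)=0,\qquad j(L)=0\tag{3}$$

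We assume that, for some constants $C_1$ and $\Lambda$,

$$C'\le C_1,\qquad |\rho'|\le\Lambda\rho\tag{4}$$

Two examples, with $\phi=c/c_*$, are the usual hard-sphere approximations with $n>0$, and the lattice gas:

$$\Pi=\frac{kTc}{1-\phi},\quad f=\frac{f_0}{(1-\phi)^n}:\qquad C'=c_*\phi(1-\phi)^2,\quad \frac{\rho'}{\rho}=n\phi(1-\phi)-(1-\phi)^2\tag{5}$$

$$\Pi=-kTc_*\ln(1-\phi),\quad f=\frac{f_0}{1-\phi}:\qquad C'=c_*\phi(1-\phi),\quad \frac{\rho'}{\rho}=2\phi-1\tag{6}$$

The initial profile $h_0(x)$ is smooth, with $h_0(-\ell)=0$, and we put $b=\max_{[0,L]}|h_0|$. Units are fixed throughout. The letters $K,K_1,\ldots$ denote positive constants that may depend on $\Pi$, $f$, $\beta$ and the data on $[0,L]$, but never on the layer.

In the next section, we survey earlier boundary conditions and prove that a nonlinear flux condition has error $O(\ell)$, uniformly in time and in the layer potential; see Eq. (17). The third section shows that $c(0)=\beta$ is valid precisely when the resistance of the layer is small; see Eq. (21). The fourth section classifies all thin-layer limits. For hard spheres they are given by one formula, Eq. (26), which contains an arbitrary positive measure. The last section treats curved surfaces.

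## BOUNDARY CONDITIONS FOR THIN LAYERS

In a dilute suspension, a potential barrier leads to a linear radiation condition. This is the surface-force boundary-layer approximation,<sup>3,4</sup> also studied as a limit of interaction potentials.<sup>5</sup> Error estimates are known for linear diffusion through uniform coatings, including some that are independent of time; see Ref. 6 and the work reviewed there.

For nonlinear diffusion, strong confinement has been shown to give a reflecting wall,<sup>7</sup> and an adsorption condition with saturation has been derived asymptotically for a layer in equilibrium.<sup>8</sup> The closest rigorous results are the membrane limits of Ciavolella, David and Poulain,<sup>9</sup> and of Frenzel and Mielke.<sup>10</sup> There the mobility in the layer is multiplied by a small constant, so that a change of the dependent variable linearizes the steady problem. In Eq. (3), position and concentration enter together through $\rho(h-V)$, and no such reduction is generally available. The use of steady profiles inside the layer is common to much of this work. What is new here is the uniform error bound for arbitrary potentials, the two-sided criterion for $c(0)=\beta$, and the classification.

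Let $H(x;j)$ be the steady profile that carries the flux $j$:

$$H_x=j\,\rho(H-V),\qquad H(-\ell;j)=0\tag{7}$$

It is monotone in $x$ and has the sign of $j$. Its derivative $H_j=\partial H/\partial j$ satisfies $(H_j)_x=\rho+j\rho'H_j$, with $H_j(-\ell)=0$. Hence $H_j>0$ for $x>-\ell$, and $(\ln H_j)_x\ge-\Lambda|H_x|$. This gives

$$H_j(s;j)\le e^{\Lambda|H(x;j)|}\,H_j(x;j)\qquad(-\ell\le s\le x)\tag{8}$$

For fixed $x>-\ell$, the values of $j$ for which the profile exists up to $x$ form an open interval. At either end of this interval $|H(x;j)|\to\infty$. Otherwise both $H$ and, by Eq. (7), $j$ would stay bounded, and the interval could be extended. Thus exactly one steady profile passes through each point $(x,h)$. We denote its flux by $G(x,h)$, and set $g(a)=G(0,a)$. The function $g$ is smooth and increasing, with $g(0)=0$. The proposed boundary condition is

$$j=g(h)\qquad(\text{at }x=0)\tag{9}$$

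Let $\tilde c,\tilde h,\tilde j$ denote the solution of Eq. (1) on $[0,L]$ with this condition and the initial profile $h_0$, and write $a(t)=\tilde h(0,t)$. We use the standard theory of scalar quasilinear parabolic equations.<sup>11,12</sup> Both the full and the reduced problem have a unique global solution, smooth for $t>0$ and continuous in the Sobolev space $W^{1,2}$ down to $t=0$. The maximum principle gives $|\tilde h|\le b$.

Our main tool is a form of Kato's inequality.<sup>13</sup> Suppose that $y$ is $C^1$ and that $F=py_x+ey$ is Lipschitz, with $p>0$ and $e$ bounded. Then

$$\int_{x_1}^{x_2}\operatorname{sgn}(y)\,F_x\,dx\le\big[\operatorname{sgn}(y)F\big]_{x_1}^{x_2}\tag{10}$$

To see this, replace $\operatorname{sgn}y$ by $y/\sqrt{y^2+\delta^2}$ and integrate by parts. The term containing $p$ is nonpositive. The term containing $e$ vanishes as $\delta\to0$, by dominated convergence.

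*If $y(x_1)=0$, one may also subtract $|F(x_1)|$ from the right-hand side of Eq. (10).* Indeed, when $F(x_1)\neq0$, the sign of $y$ just to the right of $x_1$ is that of $F(x_1)$. We apply Eq. (10) from $x_1+\epsilon$ and let $\epsilon\to0$.

Now extend $\tilde h$ into the layer as $H(x;g(a(t)))$. By Eq. (9), the extension is $C^1$ in $x$. It satisfies Eq. (3), except that in the layer $\tilde j_x=0$ while $\tilde c_t$ need not vanish. Define the excess number of particles in a steady layer,

$$M(j)=\int_{-\ell}^0\big[C(H(s;j)-V(s))-C(-V(s))\big]\,ds\tag{11}$$

We have $M(0)=0$ and $M'>0$, and any two values of $M$ differ by less than $c_*\ell$. We label each steady profile by its value of $M$, putting, for $0\le x\le L$,

$$Q(x,h)=M(G(x,h)),\qquad q(x,t)=Q(x,\tilde h(x,t))\tag{12}$$

Since $H_j>0$, the derivative $\tilde c_t$ has one sign throughout the layer at each time. Therefore $\int_{-\ell}^0|\tilde c_t|\,dx=|q_t(0,t)|$.

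Apply Eq. (10) on $[-\ell,L]$ with $y=h-\tilde h$, which has the sign of $c-\tilde c$, and $F=j-\tilde j$. Both boundary terms vanish. The initial profiles differ only in the layer, so that

$$\int_{-\ell}^L|c-\tilde c|\,dx\le c_*\ell+\int_0^\infty|q_t(0,t)|\,dt\tag{13}$$

It remains to show that the layer cannot fill and empty too many times. For this we use $q$ as the dependent variable. Coordinates built on steady states have been used for Lyapunov functionals<sup>14</sup> and adapted entropies,<sup>15</sup> and the estimate below is an integrated counterpart of Sturm's counting of zeros.<sup>16</sup>

Because $Q$ is constant along steady profiles, $Q_x=-Q_h\rho\,G$. Consequently,

$$\tilde j=G+\sigma q_x,\qquad G=M^{-1}(q),\qquad \sigma=\frac1{Q_h\rho}>0\tag{14}$$

Since $q_t=Q_h\tilde j_x/C'$, it follows that $q_t=pq_{xx}+eq_x$, with $p=\sigma Q_h/C'$ and $e=(\sigma_x+1/M')Q_h/C'$.

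At $x=0$, Eqs. (9) and (14) give $q_x=0$. At $x=L$, where $\tilde j=0$, they give $\operatorname{sgn}q_x=-\operatorname{sgn}q$. The strengthened form of Eq. (10), with $y=q_x$ and $F=q_t$, now yields, for almost every $t$,

$$\frac{d}{dt}\left[\int_0^L|q_x|\,dx+|q(L,t)|\right]\le-|q_t(0,t)|\tag{15}$$

The time integral in Eq. (13) is thus bounded by the initial value of the bracket. With $q_0=q(x,0)$, that value is

$$\int_0^L|q_0'|\,dx+|q_0(L)|=|q_0(0)|+2\int_0^L\big(|q_0|'\big)_+\,dx\tag{16}$$

where the subscript $+$ denotes the positive part.

We have $q_0'=Q_h(h_0'-\rho G)$, and $G$ has the sign of $q_0$. Hence $|q_0|'\le Q_h|h_0'|$. Furthermore, $Q_h=M'(j)/H_j(x;j)$, which is at most $C_1\ell e^{\Lambda b}$ by Eqs. (8) and (11). Finally, $|q_0(0)|\le c_*\ell$.

This proves our first result. *For every layer potential, every initial state of the layer, and all $t\ge0$, the boundary condition (9) has the error*

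$$\int_0^L|c-\tilde c|\,dx\;\le\;2\ell\left(c_*+C_1e^{\Lambda b}\int_0^L|h_0'|\,dx\right)\tag{17}$$

By particle conservation, the same bound holds for the total number deposited through $x=0$.

Two cases of practical interest do not even require Eq. (4). For growth from a suspension initially at rest, $h_0$ is constant on $[0,L]$, and the bound is $2c_*\ell$. For sedimentation of an initially uniform suspension in a linear potential, the initial flux $j_0$ is constant. By Eq. (14), $\xi=j_0-G(x,h_0(x))$ then satisfies $\xi'=-\xi/(\sigma M')$ and keeps its sign. Thus $q_0$ is monotone, and the bound is $3c_*\ell$.

The order $\ell$ cannot be improved by any condition that ignores the initial state of the layer. Take the lattice gas with $V=0$, for which $c_t=D_0c_{xx}$, $D_0=kT/f_0$. Compare the initial profiles $\beta$ and $\beta+\eta(x/\ell)$, where $\eta\ge0$ is a small fixed bump supported in $(-1,0)$. They agree for $x>0$. For $\ell\le L$, their later difference is at least that obtained with absorbing walls at $\pm\ell$. By scaling, its integral over $(0,\ell)$ at $t=\ell^2/D_0$ is at least a fixed positive multiple of $\ell$.

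## FIXED SURFACE CONCENTRATION

We can now decide when the condition of Ref. 1 applies. Define the resistance of the layer,

$$R=\int_{-\ell}^0\rho(-V(x))\,dx\tag{18}$$

Integrating Eq. (7) and using Eq. (4), we find

$$e^{-\Lambda|a|}\,|a|\le R\,|g(a)|\le e^{\Lambda|a|}\,|a|\tag{19}$$

Let $\bar c,\bar h,\bar j$ be the solution on $[0,L]$ with $c(0)=\beta$, that is, $\bar h(0,t)=0$. It does not depend on the layer. It obeys $|\bar h|\le b$, and the standard local gradient estimates,<sup>11</sup> applied on the length scale $\sqrt t$, give $|\bar h_x|\le K(1+t^{-1/2})$. The strengthened form of Eq. (10), with $y=\bar h$ and $F=\bar j$, also gives $\int_0^\infty|\bar j(0,t)|\,dt\le c_*L$.

Put $w=\tilde c-\bar c$ and $y=\int_{\bar c}^{\tilde c}D(c)\,dc$. Both concentrations stay in a fixed compact subinterval of $(0,c_*)$. Hence there are positive constants $d,B,K_1$ such that

- $|y|\ge d|w|$;
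- $F=\tilde j-\bar j=y_x+ey$, with $|e|\le B$;
- $|y(0,t)|\le\lambda|g(a)|$, with $\lambda=K_1R$, by Eq. (19).

Fix a time $t_1$. For $t<t_1$, introduce the weight

$$\chi=\operatorname{erf}\frac{X+\lambda}{\sqrt{4d_1(t_1-t)}},\qquad X=\frac{1-e^{-Bx}}{B},\qquad d_1=d\,e^{-2BL}$$

Apply Eq. (10) to $\chi F$, use $\operatorname{sgn}(y)F=|y|_x+e|y|$, and integrate by parts. After dropping the nonpositive term at $x=L$, we obtain

$$\frac d{dt}\int_0^L\chi|w|\,dx\le\int_0^L\big[\chi_t|w|+(\chi_{xx}+B\chi_x)|y|\big]dx+\big[\chi_x|y|-\chi\operatorname{sgn}(y)F\big]_{x=0}\tag{20}$$

The integrand on the right equals $\chi_{XX}\big(e^{-2Bx}|y|-d_1|w|\big)$, which is nonpositive because $\chi_{XX}\le0$.

At $x=0$, concavity of the error function gives $\lambda\chi_x\le\chi$, so that $\chi_x|y|\le\chi|g(a)|$. Also, $\operatorname{sgn}(y)F\ge|g(a)|-|\bar j|$ there. The boundary term is therefore at most $\chi|\bar j|$. Since $w=0$ initially and $\chi\to1$ as $t\to t_1$,

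$$\int_0^L|w(x,t_1)|\,dx\le\lambda\int_0^{t_1}\frac{|\bar j(0,t)|\,dt}{\sqrt{\pi d_1(t_1-t)}}\le KR$$

In the last step we used the gradient bound for $t>t_1-1$, and the integrability of $\bar j(0,t)$ for earlier times.

For a lower bound, take $h_0=b>0$ on $[0,L]$. Then $\bar c$ never exceeds its initial value. For $t\le1$, the gradient bound forces $\bar h\le b/2$ on an interval of length proportional to $\sqrt t$. At least $K_2\sqrt t$ particles per unit area have therefore been deposited.

Under Eq. (9), the deposit is at most $t\,g(b)\le K_3t/R$. At $\sqrt t=\min(1,K_2R/2K_3)$, the two deposits differ by at least $K_2\sqrt t/2$.

Combining these estimates with Eq. (17) gives our second result. *The error of the condition $c(0)=\beta$ satisfies*

$$\frac{\min(R,1)}{K}-2c_*\ell\;\le\;\sup_{t\ge0}\int_0^L|c-\bar c|\,dx\;\le\;K(\ell+R)\tag{21}$$

*The upper bound holds for every initial profile, and the lower bound for constant $h_0>0$ on $[0,L]$. Thus, as $\ell\to0$, the condition $c(0)=\beta$ becomes exact for all initial profiles if and only if $R\to0$.*

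If $-W\le V\le0$ in the layer and $c_W$ stays away from close packing, then $R\le K\ell$. In that regime, Eq. (21) proves the conclusion of Ref. 1 and supplies its error.

## LAYERS NEAR CLOSE PACKING

A thin layer can retain a finite resistance in two ways. A high barrier leaves few particles to carry the flux, while a deep well packs them so tightly that they barely move. To include both effects, assume that

$$\lim_{u\to\pm\infty}\rho=\infty,\qquad \lim_{u\to-\infty}\frac{\rho'}{\rho}=-1,\qquad \lim_{u\to+\infty}\frac{\rho'}{\rho}=\kappa\ge0\tag{22}$$

Hard spheres, Eq. (5), have $\kappa=0$. The lattice gas, Eq. (6), has $\kappa=1$.

Consider any sequence of layers with $\ell\to0$, keeping $\beta$ and the data on $[0,L]$ fixed. For two nondecreasing flux laws $g_1,g_2$ that vanish at $0$, Eq. (10) bounds the difference of the reduced solutions by

$$\int_0^L|\tilde c_1-\tilde c_2|\,dx\le t\max_{|a|\le b}|g_1(a)-g_2(a)|\tag{23}$$

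In view of Eq. (17), it suffices to find the limits of $g$. Along a subsequence, $R$ converges in $[0,\infty]$. The limit $0$ gives $c(0)=\beta$, by Eq. (21). The limit $\infty$ gives the reflecting condition $j(0)=0$, by Eq. (19).

For a finite positive limit, measure position in the layer by the fraction of the resistance accumulated, $r=R^{-1}\int_{-\ell}^x\rho(-V)\,dx'$. Equation (7) becomes

$$H_r=jR\,\hat\rho(r,H),\qquad \hat\rho=\frac{\rho(H-V)}{\rho(-V)},\qquad 0\le r\le1\tag{24}$$

By Eq. (22), $\hat\rho$ tends to $e^{-H}$ as $V\to+\infty$, and to $e^{\kappa H}$ as $V\to-\infty$, uniformly for $|H|\le b$. For fixed $U$, the set where $|V|\le U$ has length at most $\ell R^{-1}\max_{|u|\le U}\rho$ in the variable $r$, and this tends to zero. Everywhere, $\hat\rho\le e^{\Lambda b}$.

Let $\theta_\ell(r)$ equal $1$ where $V>0$, and $0$ elsewhere. Sending first $\ell\to0$ and then $U\to\infty$, we obtain

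$$\int_0^1\max_{|H|\le b}\big|\hat\rho-\theta_\ell e^{-H}-(1-\theta_\ell)e^{\kappa H}\big|\,dr\to0$$

Along a further subsequence, $\theta_\ell$ converges weak-\* to a function $\theta(r)$ with values in $[0,1]$.

Fix the end value $H=a$ at $r=1$. By Eq. (19), the fluxes are bounded and the profiles are uniformly Lipschitz in $r$. We may therefore pass to the limit in the integral form of Eq. (24). In terms of $z=e^H$, every limit point satisfies

$$\frac{dz}{dr}=jR\,\big[\theta+(1-\theta)z^{1+\kappa}\big],\qquad z(0)=1,\qquad z(1)=e^{a}\tag{25}$$

As with Eq. (7), this problem determines $j$ uniquely, as a smooth increasing function of $a$. Hence $g$ converges to that function pointwise and, being monotone, uniformly on $[-b,b]$.

Conversely, every pair $(R,\theta)$ occurs. Approximate $\theta$ weak-\* by step functions with values $0$ and $1$. Give the corresponding pieces the potentials $-U$ and $+U$, respectively. A piece of length $\Delta r$ then has thickness $R\,\Delta r/\rho(\pm U)$, so that $\ell\to0$ as $U\to\infty$. The jumps, and the junction with the outer potential, can be smoothed over intervals whose total resistance and thickness tend to zero.

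This proves our third result. *Every sequence of layers with $\ell\to0$ has a subsequence along which $c$ converges in $L^1(0,L)$, uniformly on bounded time intervals. The limit obeys $c(0)=\beta$, or $j(0)=0$, or the flux law defined by Eq. (25) with $a=\mu(c(0))$. All of these conditions occur.*

For hard spheres, Eq. (25) is linear, $(z-1)_r=jR[1+(1-\theta)(z-1)]$. Therefore

$$z(1)=1+jR\int_0^1e^{js(r)}\,dr,\qquad s(r)=R\int_r^1(1-\theta)\,dr'$$

Here $s(r)$ is the resistance of the jammed material lying between $r$ and the suspension. Let $A=s(0)$, and let $\nu$ be the image of the measure $R\theta\,dr$ under the map $s$. The image of $R(1-\theta)\,dr$ is the Lebesgue measure on $[0,A]$. The boundary condition becomes

$$e^{\mu(c)}=e^{Aj}+j\int_{[0,A]}e^{sj}\,d\nu(s)\qquad(\text{at }x=0)\tag{26}$$

Any $A\ge0$ and any finite nonnegative measure $\nu$ on $[0,A]$ can appear. To see this, put $R=A+\nu([0,A])$. If $R>0$, let $S:[0,R]\to[0,A]$ be the generalized inverse of $s\mapsto s+\nu([0,s])$. It is Lipschitz with $0\le S'\le1$, and it carries the Lebesgue measure to $ds+d\nu$. The choice $1-\theta(r)=S'(R(1-r))$ then produces the given pair. The case $R=0$ is $c=\beta$.

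The pair is also unique. By Eq. (26), $(e^\mu-1)/j$ is the Laplace transform of $ds+d\nu$, so it determines this measure. The support of the measure gives $A$, and subtraction of $ds$ gives $\nu$. Thus, *for hard spheres, the nonreflecting thin-layer boundary conditions are in one-to-one correspondence with the pairs $(A,\nu)$, through Eq. (26).*

Since $0\le s(r)\le R(1-r)$, every such condition lies between two extremes:

$$1+Rj\;\le\;e^{\mu(c)}\;\le\;e^{Rj}\tag{27}$$

A pure barrier attains the lower one. For a dilute outer suspension, where $e^\mu\simeq c/\beta$, it is the familiar linear condition $c=\beta(1+Rj)$. A pure well attains the upper one, $c\simeq\beta e^{Rj}$. A monotone attractive potential with no barrier, of depth $W$ over most of the layer and with $\ell\rho(W)\to R$, therefore violates $c(0)=\beta$. It gives a nonlinear condition even when the outer suspension is dilute.

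Between these extremes, the *order* of wells and barriers matters. A barrier of resistance $R_b$ on the suspension side of a well gives $e^\mu=e^{Aj}+R_bj$. The reverse order gives $e^\mu=e^{Aj}(1+R_bj)$. Linear theory sees only the sum $A+R_b$.

For the lattice gas, the flux law also determines $(R,\theta)$, by de Branges' uniqueness theorem.<sup>17</sup> The theorem concerns the system

$$Y'(s)=j\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mathsf H(s)\,Y(s),\qquad s\ge0$$

with $\mathsf H$ real, positive semidefinite and of unit trace. It states that $\mathsf H$ is determined almost everywhere by the ratio $Y_1(0)/Y_2(0)$, as a function of $j$ in the upper half-plane, for the solution with $\int Y^*\mathsf HY\,ds<\infty$.

Take $\mathsf H=\operatorname{diag}(1-\theta,\theta)$ at $s=R(1-r)\le R$. For $s>R$, let $\mathsf H$ be the orthogonal projection onto $(1,-1)$. The required solution equals $(1,1)$ for $s\ge R$, and $z=Y_1/Y_2$ solves Eq. (25) with $\kappa=1$. The ratio is thus the analytic continuation of $e^a$ as a function of $j$. It determines $\theta$, and it determines $R$ as the point where $\mathsf H$ ceases to be diagonal. For other positive $\kappa$, the list (25) is complete, but we do not claim that it is free of repetitions.

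## CURVED SURFACES

For a spherical aggregate of radius $r_0>\ell$, with radial data, one multiplies $C$ and divides $\rho$ by the area factor $(1+x/r_0)^2$. The proof of Eq. (17) is unchanged. The bound holds as written, with this factor included in the integral of $|c-\tilde c|$.

The limiting conditions also apply without symmetry. Let the suspension fill a smooth bounded region $\Omega$, bounded by a closed aggregate surface $\Gamma$ and a disjoint impermeable wall. Let $x$ be the signed distance from $\Gamma$, and $\hat n=\nabla x$. Suppose that $\ell$ is small, that $V$ depends only on $x$ in the layer, and that $|\rho''|/\rho$ is bounded, as it is in both examples.

Let $g_\infty$ be a law of the form (25), or zero. Suppose that $\tilde h$ solves the outer equation with normal flux $g_\infty(\tilde h)$ on $\Gamma$. We assume that it has two spatial derivatives and one time derivative, continuous on $\overline\Omega\times[0,t_1]$. This holds for smooth initial data compatible with the boundary conditions.<sup>11</sup>

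Extend the surface value $a=\tilde h|_\Gamma$ as a constant along the normals. Continue $\tilde h$ into the layer as $\mathcal H(x,a)=H(x;g(a))$, using the planar profile of the given layer. With $m=1/\rho(\mathcal H-V)$, the flux in the layer is $g(a)\hat n+m\mathcal H_a\nabla a$. Since $\hat n\cdot\nabla a=0$, the defect in the conservation law is

$$C'\mathcal H_a\,a_t-g(a)\,\nabla\!\cdot\hat n-m\mathcal H_a\nabla^2a-(m\mathcal H_a)_a|\nabla a|^2\tag{28}$$

In Eq. (24), the parameter $J=jR$ is bounded by Eq. (19), and $\hat\rho$ has two bounded derivatives in $H$. The first two derivatives of $H$ with respect to $J$ are therefore bounded, and $\partial H/\partial J\ge e^{-2\Lambda b}$ at $r=1$. Hence $\mathcal H_a$ and $\mathcal H_{aa}$ are bounded independently of the layer. So are $m$ and $m_a$, by Eqs. (4) and (22).

The defect (28) is thus at most $K(1+\max|g|)$, in a region of volume $O(\ell)$. In addition, the normal flux jumps by $g(a)-g_\infty(a)$ across $\Gamma$. The integration by parts that proved Eq. (10) works in any dimension and gives

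$$\sup_{t\le t_1}\int_\Omega|c-\tilde c|\,d^3x\le K\Big(\ell+\max_{|a|\le b}|g(a)-g_\infty(a)|\Big)\tag{29}$$

Here $K$ also depends on $t_1$, the geometry and $\tilde h$. In particular, the nonlinear conditions (25) and (26) hold pointwise on a curved surface, with the same parameters as on a plane.

All of these results concern Eq. (1) with $\beta>0$ and with the surface held fixed, as in Ref. 1. The use of Eq. (1) near close packing is a modeling assumption, customary in sedimentation theory,<sup>18</sup> and is needed only for the effects of deep wells. Within this model, Eq. (9) applies to every layer, and it reduces to $c(0)=\beta$ exactly when the resistance vanishes.
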